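\documentclass[twocolumn,10pt,aps,prd]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Decay of a moving particle in expanding Friedmann-Robertson-Walker universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact decay probabilities in power-law universes have been obtained for a particle at rest, while moving particles have been treated adiabatically. We study the added-up probability for a scalar of mass $m$ to decay into two conformally coupled massless scalars, at arbitrary momentum and arbitrary coupling to gravity. If the expansion approaches a power law $a\propto t^r$, the late-time probability is the Minkowskian rate multiplied by the proper time minus a finite delay. We calculate the large-momentum limit of the delay exactly. It depends on $r$ alone and lies between $\ln2/(\pi m)$ and $1/(\pi m)$. The gravitational enhancement found at rest therefore always turns into a suppression at large momentum. The delay is given explicitly at every momentum for radiation dominated and linearly expanding universes, and a closed late-time formula is derived for de Sitter space. We also show that the couplings previously excluded in accelerating universes are allowed at any nonzero momentum, and that the added-up and Wigner-Weisskopf decay laws differ asymptotically by a constant.
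\end{abstract}

\maketitle

\section{Introduction}
An expanding universe creates particles \cite{Parker} and does not conserve their energy, so a decay rate cannot simply be taken over from flat space. Audretsch and Spangehl introduced the added-up probability to deal with this when the decay products are massless and conformally coupled \cite{AS}. Lankinen and Vilja evaluated it for stiff matter, radiation and matter dominated universes \cite{LVstiff,LVrad}, and then for a general power law with arbitrary gravitational coupling $\xi$ \cite{LV}. They found a term linear in time and a constant whose sign depends on $\xi$. Their work has since been extended to fermionic decay products \cite{LMV} and applied to reheating \cite{LKV}.

These results hold for a particle at rest. Reference \cite{LV} also left three questions open. The probability diverges in part of the parameter space, de Sitter space could not be treated, and no comparison with the Wigner-Weisskopf method was available.

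Moving particles have been studied by other means. Herring, Pardo, Boyanovsky and Zentner obtained a time-dilated decay law from the Wigner-Weisskopf method at zeroth adiabatic order \cite{Herring}, and a fermionic channel was considered in Ref.~\cite{BH}. In de Sitter space, Boyanovsky and de Vega calculated the damping of modes far inside and far outside the horizon \cite{BdV}, and Bros, Epstein and Moschella found the limiting probability per unit time \cite{BEM}. Hotta \emph{et al.} used approximate energy conservation to obtain high-momentum limits of transition probabilities between asymptotically flat regions \cite{Hotta}. To our knowledge, the constant of Ref.~\cite{LV} has not been determined for a moving particle.

In this paper we remove the restriction to the rest frame and, for the asymptotic results, the restriction to an exact power law. The main result is given by Eqs.~\eqref{main} and \eqref{univ}. The same calculation answers the three questions above.

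Section \ref{sec:frame} sets up the added-up probability at nonzero momentum, and Sec.~\ref{sec:prob} evaluates it. The parameter space and the sign of the correction are examined in Sec.~\ref{sec:feat}. A discussion follows in Sec.~\ref{sec:disc} and the conclusions in Sec.~\ref{sec:conc}. Error estimates and Bessel integrals are collected in two appendixes. We set $\hbar=c=1$.

\section{Framework and added-up probability}\label{sec:frame}
\subsection{Theoretical background}
The metric is $ds^2=dt^2-a^2d\mathbf x^2=a^2(d\eta^2-d\mathbf x^2)$, and $H=\dot a/a$. A real scalar $\phi$ of mass $m>0$ and curvature coupling $\xi$ interacts with a conformally coupled massless scalar $\psi$ through $\mathcal L_I=-\sqrt{-g}\,\lambda\phi\psi^2$. For comoving momentum $p$, the physical momentum, energy and elapsed proper time are
\begin{equation}
\kappa=\frac pa,\quad E=\sqrt{m^2+\kappa^2},\quad \tau=\int_{t_i}^t\frac{m\,dt'}{E},
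\end{equation}
where $t_i$ is the time at which the interaction begins. The modes of $\phi$ are $(2\pi a)^{-3/2}e^{i\mathbf p\cdot\mathbf x}u(t)$, with $\im(\bar u\dot u)=-1/2$ and
\begin{gather}
\ddot u+(E^2+V)u=0,\label{mode}\\
V=(6\xi-\tfrac32)\dot H+(12\xi-\tfrac94)H^2.
\end{gather}

Except in Sec.~\ref{sec:dS}, we assume that $a$ is three times continuously differentiable with $H>0$ for $t\ge t_1>0$, and that
\begin{equation}\label{hyp}
\lim_{t\to\infty}tH=r\in(0,\infty),\quad \dot H=O(t^{-2}),\quad \ddot H=O(t^{-3}).
\end{equation}
This allows, for example, a smooth transition from radiation to matter domination. As in Ref.~\cite{LV}, $u$ is the out mode, which approaches $(2E)^{-1/2}e^{-i\int E\,dt}$ at late times. We take $t_i=t_1$, or $t_i=0$ for an exact power law.

The scale factor $a\propto|\eta|^{n/2}$ of Ref.~\cite{LV} corresponds to $a\propto t^r$ with $r=n/(n+2)$. In that case $V=(\tfrac14-\alpha^2)/t^2$, where
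\begin{equation}\label{alpha}
\alpha^2=\frac{1-n(n-2)(6\xi-1)}{(n+2)^2}=\frac{(3r-1)^2}{4}-6\xi r(2r-1).
\end{equation}
We choose $\alpha$ to be nonnegative or imaginary.

\subsection{Added-up probability}
At first order the added-up probability is $w=w_a+w_b$, where $w_a$ describes $\phi\to\psi\psi$ and $w_b$ the creation of $\phi\psi\psi$ from the vacuum. Both are governed by
\begin{equation}\label{fhat}
\hat f(\omega)=\int_{t_i}^t\frac{u}{\sqrt a}\,e^{i\omega\eta}\,dt',
\end{equation}
the Fourier transform in conformal time of $f=\sqrt a\,u$, truncated to the interaction interval. The amplitudes in Eqs.~(14) and (15) of Ref.~\cite{LVrad} give
\begin{equation}\label{wab}
w_{a,b}=\lambda^2\int\frac{d^3k_1}{(2\pi)^3\,4k_1k_2}\,\big|\hat f\big(\pm(k_1+k_2)\big)\big|^2,
\end{equation}
with $k_2=|\mathbf p-\mathbf k_1|$. We keep the normalization of Refs.~\cite{LVrad,LV}, in which the flat-space rate is $\Gamma_0=\lambda^2/(16\pi m)$. Including the combinatorial factor for the two identical quanta doubles all probabilities.

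For $p>0$ we have $d^3k_1=2\pi k_1k_2\,dk_1dk_2/p$ on the region $|k_1-k_2|\le p\le k_1+k_2$. Integrating over $k_1-k_2$ gives the usual constant two-body phase space,
\begin{equation}\label{wband}
w_{a,b}=\frac{\lambda^2}{16\pi^2}\int_p^\infty|\hat f(\pm\omega)|^2d\omega ,
\end{equation}
and this also holds at $p=0$. Plancherel's theorem then yields
\begin{gather}
w=\Gamma_0(L-N),\label{LN}\\
L=2m\int_{t_i}^t|u|^2dt',\qquad N=\frac m\pi\int_{-p}^{p}|\hat f(\omega)|^2d\omega.\nonumber
\end{gather}
Equation \eqref{LN} is exact at order $\lambda^2$ for any scale factor. At $p=0$ only $L$ remains, and this is the formula used in Ref.~\cite{LV}. The nonlocal term $N\ge0$ removes the frequencies $|\omega|<p$, which a massless pair of total momentum $p$ cannot carry.

\section{Transition probability and the decay rate}\label{sec:prob}
\subsection{General expansion}\label{sec:gen}
Our main result consists of three statements. They hold for every $\xi$ and every scale factor satisfying Eq.~\eqref{hyp}. If $t_i=0$, we require in addition that $u$ be square integrable near $t=0$, a condition examined in Sec.~\ref{sec:par}.

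(i) For each $p\ge0$ there is a finite number $\Delta(p)$ such that
\begin{equation}\label{main}
w=\Gamma_0\Big[\tau-\frac{\Delta(p)}{m}+o(1)\Big],\qquad t\to\infty .
\end{equation}
We call $\Delta/m$ the delay.

(ii) As $p\to\infty$, $\Delta(p)$ tends to
\begin{equation}\label{univ}
\Delta_\infty(r)=\frac1\pi\int_0^\infty\frac{dx}{(1+x)(1+x^{g})},\quad g=\frac{1+r}{|1-r|},
\end{equation}
with $\Delta_\infty(1)=\ln2/\pi$. The limit is independent of $\xi$, of $t_i$ and of the expansion history at finite times.

(iii) The term $w_a$ alone obeys Eq.~\eqref{main} with a constant $\Delta_a(p)\ge\Delta(p)+1/(2\pi)$, and
\begin{equation}\label{univa}
\lim_{p\to\infty}\Delta_a(p)=\Delta_\infty(r)+\frac1{2\pi}.
\end{equation}

Appendix \ref{app:est} proves that $\Delta$ and $\Delta_a$ exist and are related as stated in (iii). It also shows that at large $p$ the difference $L-\tau$ vanishes, while $N$ is determined by times of order $t_*$, where
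\begin{equation}\label{tstar}
\kappa(t_*)=m^2t_* .
\end{equation}
At such times the particle is ultrarelativistic and $m\tau$ is of order one. With $y=t/t_*$, the limits of $m\tau/2$ and of the rescaled conformal time are
\begin{equation}\label{Sz}
S=\frac{y^{1+r}}{2(1+r)},\qquad \zeta=\int_1^y\frac{dy'}{y'^{\,r}},
\end{equation}
and the result of the Appendix is
\begin{gather}
\Delta_\infty=\lim_{\varepsilon\to0^+}\frac1\pi\int_0^\infty|\hat h_\varepsilon(\sigma)|^2d\sigma,\label{red}\\
\hat h_\varepsilon(\sigma)=\int h_\varepsilon\, e^{-i\sigma\zeta}d\zeta,\quad h_\varepsilon=\Big(\frac{dS}{d\zeta}\Big)^{1/2}e^{-(i+\varepsilon)S}.\nonumber
\end{gather}

We evaluate Eq.~\eqref{red} with the Mellin transform familiar from Rindler quantization \cite{BD}. Suppose first that $\beta=(1-r)/(1+r)\neq0$. Translations and positive rescalings of $\zeta$ leave Eq.~\eqref{red} unchanged, so we may put $\zeta=\pm\rho$ with $\rho=S^\beta$, the sign being that of $\beta$. Then
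\begin{align}
M(v)&=\int_0^\infty h_\varepsilon\,\rho^{-1/2+iv}d\rho\nonumber\\
&=\sqrt{|\beta|}\;\Gamma(\tfrac12+i\beta v)\,(i+\varepsilon)^{-1/2-i\beta v}.
\end{align}
The Mellin transform $\int_0^\infty\hat h_\varepsilon\sigma^{-1/2-iv}d\sigma$ equals $\Gamma(\tfrac12-iv)(\pm i)^{-1/2+iv}M(v)$. Using $|\Gamma(\tfrac12+iv)|^2=\pi/\cosh\pi v$ and the Mellin-Plancherel theorem, we obtain
\begin{equation}
\int_0^\infty|\hat h_\varepsilon|^2d\sigma=\int_{-\infty}^\infty\frac{|M(v)|^2\,dv}{1+e^{\pm2\pi v}}.
\end{equation}
As $\varepsilon\to0$, $|M|^2\to2\pi|\beta|/(1+e^{-2\pi\beta v})$. For $\beta v>0$ it is bounded by $2\pi|\beta|$, and for $\beta v<0$ by $\pi|\beta|/\cosh\pi\beta v$. The limit can therefore be taken under the integral, and the substitution $x=e^{2\pi\beta v}$ gives Eq.~\eqref{univ}.

For $r=1$ we may put $\zeta=\ln S$. Then $\hat h_\varepsilon=\Gamma(\tfrac12-i\sigma)(i+\varepsilon)^{-1/2+i\sigma}$ and $|\hat h_\varepsilon|^2\to2\pi/(1+e^{2\pi\sigma})$, which gives $\ln2/\pi$.

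For stiff matter, radiation and ordinary matter the exponent is $g=2,3,5$, and partial fractions give
\begin{align}
\Delta_\infty(\tfrac13)&=\frac14,\qquad
\Delta_\infty(\tfrac12)=\frac1{3\pi}+\frac{2}{9\sqrt3},\nonumber\\
\Delta_\infty(\tfrac23)&=\frac1{5\pi}+\frac2{25}\Big(2\tan\frac\pi{10}+\tan\frac{3\pi}{10}\Big).\label{values}
\end{align}

\subsection{Rest frame}
In this and the next two subsections the expansion is an exact power law and $t_i=0$. For $p=0$ the out mode is $u=\sqrt{t/\pi}\,K_\alpha(imt)$ up to a phase. Equation \eqref{lommel} then gives the result of Ref.~\cite{LV} in the form
\begin{equation}\label{rest}
\Delta(0)=\alpha\cot\pi\alpha,\qquad \alpha^2<1 .
\end{equation}
The arXiv version of Ref.~\cite{LV} prints half of this value. Equation \eqref{rest} agrees with the constants $1/(3\sqrt3)$, $1/4$ and $1/(2\sqrt3)$ listed in Ref.~\cite{LVrad} for $\alpha=1/3$, $1/4$ and $1/6$.

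\subsection{Radiation dominated universe}\label{sec:rad}
Here $a=b\eta$ and the Ricci scalar vanishes, so $\xi$ drops out. Put $x=\sqrt{mb}\,\eta$ and $q=p/\sqrt{mb}$. The mode is $u=\sqrt a\,(mb)^{-1/4}X(x)$, where $X''+(q^2+x^2)X=0$ and \cite{LVrad}
\begin{equation}
X=2^{-1/4}e^{-\pi q^2/8}D_{-(1+iq^2)/2}\big((1+i)x\big).
\end{equation}
We need an integral representation of Nicholson type (see Ref.~\cite{Malyshev} for related formulas),
\begin{equation}\label{nich}
2|X|^2=\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-sx^2-q^2\arctan s}}{\sqrt{s(1+s^2)}}\,ds,\quad x>0 .
\end{equation}
To verify it, note that $|X|^2$, $\re X^2$ and $\im X^2$ span the kernel of $\partial_x^3+4(q^2+x^2)\partial_x+4x$. This operator turns the integrand of Eq.~\eqref{nich} into
\[
8x\,\partial_s\Big[\sqrt{s(1+s^2)}\,e^{-sx^2-q^2\arctan s}\Big],
\]
which integrates to zero. Both sides of Eq.~\eqref{nich} are asymptotic to $1/x$, whereas $xX^2$ oscillates with constant limiting amplitude. The two sides are therefore equal.

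The local part of $\Delta$ is
\begin{equation}
\lim_{t\to\infty}m(\tau-L)=\int_0^\infty x^2\Big[\frac1{\sqrt{q^2+x^2}}-2|X|^2\Big]dx .
\end{equation}
We insert Eq.~\eqref{nich} and $(q^2+x^2)^{-1/2}=\int_0^\infty(\pi s)^{-1/2}e^{-s(q^2+x^2)}ds$. The double integral converges absolutely, and the $x$ integration leaves
\[
\frac14\int_0^\infty\frac{ds}{s^2}\Big[e^{-q^2s}-\frac{e^{-q^2\arctan s}}{\sqrt{1+s^2}}\Big].
\]
In the second term we substitute $v=s/\sqrt{1+s^2}$. A common lower cutoff $s=\delta$ is thereby shifted by $O(\delta^3)$, which has no effect as $\delta\to0$.

The term $N$ involves $\int_0^\infty xXe^{i\omega x}dx$, whose contour can be rotated to $\arg x=-\pi/4$. Adding the two parts,
\begin{align}
\Delta={}&\frac14\int_0^1\frac{e^{-q^2v}-e^{-q^2\arcsin v}}{v^2}\,dv+\frac14\int_1^\infty\frac{e^{-q^2v}}{v^2}\,dv\nonumber\\
&+\frac{e^{-\pi q^2/4}}{4\sqrt2\,\pi}\int_{-q}^q|J(\omega)|^2d\omega,\label{rad}
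\end{align}
where
\[
J(\omega)=\int_0^\infty v\,D_{-(1+iq^2)/2}(v)\,e^{(1+i)\omega v/2}dv .
\]
Every term in Eq.~\eqref{rad} is nonnegative and the second is positive, so $\Delta>0$ at all momenta. Setting $q=0$ returns the value $1/4$.

\subsection{Linearly expanding universe}\label{sec:lin}
The case $a=bt$ separates deceleration from acceleration, and its delay is an elementary function. Define
\begin{equation}
\bar p=p/b,\qquad \alpha_p^2=1-6\xi-\bar p^{\,2},
\end{equation}
and assume $\alpha_p^2<1$. The mode is $u=\sqrt{t/\pi}\,K_{\alpha_p}(imt)$. By Eq.~\eqref{lommel}, $mL=mt-\alpha_p\cot\pi\alpha_p+o(1)$, while $m\tau=mt-\bar p+o(1)$.

With $b\eta=\ln mt$, the late-time limit of Eq.~\eqref{fhat} is
\begin{equation}
\hat f(bv)=\frac1{\sqrt{\pi b}}\int_0^\infty K_{\alpha_p}(imt)\,(mt)^{iv}dt .
\end{equation}
We rotate the contour to the negative imaginary axis and use $\int_0^\infty x^{s-1}K_\nu(x)dx=2^{s-2}\Gamma(\frac{s-\nu}2)\Gamma(\frac{s+\nu}2)$ \cite{GR}. The reflection formula for the gamma function gives
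\begin{equation}
|\hat f(bv)|^2=\frac{\pi}{2bm^2}\,\frac{e^{\pi v}}{\cosh\pi v+\cos\pi\alpha_p},
\end{equation}
and hence
\[
mN\to\bar p-\int_0^{\bar p}\frac{\cos\pi\alpha_p\;dv}{\cosh\pi v+\cos\pi\alpha_p}.
\]
The last integral, extended to infinity, equals $\alpha_p\cot\pi\alpha_p$. Therefore
\begin{align}
\Delta&=\int_{\bar p}^\infty\frac{\cos\pi\alpha_p\;dv}{\cosh\pi v+\cos\pi\alpha_p}\label{lin}\\
&=\cot\pi\alpha_p\Big[\alpha_p-\frac2\pi\arctan\Big(\tan\frac{\pi\alpha_p}2\tanh\frac{\pi\bar p}2\Big)\Big].\nonumber
\end{align}
At $\bar p=0$ this is Eq.~\eqref{rest}. As $\bar p\to\infty$ we have $|\alpha_p|-\bar p\to0$, and the integral tends to $\int_0^\infty dv/(1+e^{\pi v})=\ln2/\pi$ for every $\xi$. This is an independent check of statement (ii).

\subsection{de Sitter space}\label{sec:dS}
Let $a=-1/(H\eta)$ with $H$ constant, and let the interaction act from the infinite past. Since there is no adiabatic out region, we define the particle states by the Bunch-Davies mode \cite{BD}, which exists for $p>0$. Up to a phase,
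\begin{equation}
u=\frac{K_{i\mu}(-iz)}{\sqrt{\pi H}},\quad z=-p\eta,\quad \mu^2=\frac{m^2}{H^2}+12\xi-\frac94 .
\end{equation}
We take $\mu>0$ and write $\ell=\ln(2/z)$, so that $d\ell=H\,dt$.

The local term is $L=2mI/(\pi H^2)$, with $I$ given by Eq.~\eqref{dSloc}. For the nonlocal term we need
\begin{equation}
\hat f(pv)=\frac1{H\sqrt{\pi p}}\int_z^\infty x^{-1/2}K_{i\mu}(-ix)\,e^{-ivx}dx
\end{equation}
for $|v|<1$. Replacing the lower limit by zero changes this by $O(z^{1/2})$, uniformly in $v$. The contour can then be rotated to the positive imaginary axis. We use the tabulated integrals (Sec.~6.62 of Ref.~\cite{GR} and Sec.~14.17 of Ref.~\cite{DLMF})
\begin{gather}
\int_0^\infty\frac{e^{vx}K_{i\mu}(x)}{\sqrt x}\,dx=\frac{\pi^{3/2}P_{-1/2+i\mu}(-v)}{\sqrt2\,\cosh\pi\mu},\\
\int_{-1}^1P_\nu(v)^2dv=\frac{\pi^2-2\sin^2(\pi\nu)\,\Psi'(\nu+1)}{\pi^2(\nu+\frac12)},
\end{gather}
where $\Psi=\Gamma'/\Gamma$. Since $\re\Psi'(\tfrac12+i\mu)=\pi^2/(2\cosh^2\pi\mu)$, they give
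\begin{equation}
\int_{-p}^p|\hat f|^2d\omega=-\frac{\im\Psi'(\tfrac12+i\mu)}{H^2\mu}+O(z^{1/2}).
\end{equation}
The added-up probability is therefore
\begin{align}
w={}&\frac{\lambda^2}{16\pi H^2\mu}\Big\{\coth\pi\mu\,\big[\ell+\re\Psi(i\mu)\big]\nonumber\\
&+\frac{\im\Psi'(\tfrac12+i\mu)}{\pi}+\frac{\sin\big(2\mu\ell+2\arg\Gamma(i\mu)\big)}{2\mu\sinh\pi\mu}\Big\}\nonumber\\
&+O(z^{1/2}),\label{dS}
\end{align}
and the mean decay rate is
\begin{equation}\label{dSrate}
\Gamma_{\mathrm{dS}}=\frac{\lambda^2\coth\pi\mu}{16\pi H\mu}.
\end{equation}
The momentum only fixes the origin of time in Eq.~\eqref{dS}. The rate is thus the same for all $p>0$, and no rest frame mode is needed.

The rate \eqref{dSrate} agrees with Ref.~\cite{BEM}. For conformally coupled decay products, the spectral weight in Eq.~(12) of that paper is $H^2\tanh(\pi\mu)/(16\pi^2)$. Its Eqs.~(4) and (15) then give $2\Gamma_{\mathrm{dS}}$, the factor two being the combinatorial one. What Eq.~\eqref{dS} adds is the constant and the oscillating term.

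\section{Features of the decay rate}\label{sec:feat}
\subsection{The parameter space}\label{sec:par}
For $t_i>0$ the probability is always finite. The excluded region $\alpha\ge1$ of Ref.~\cite{LV} arises from integrating down to $t=0$. At nonzero momentum its fate depends on $r$. Appendix \ref{app:sing} shows that, for $p>0$, the mode is square integrable at $t=0$ precisely when
\begin{equation}\label{domain}
\begin{array}{ll}
\alpha^2<1,&\quad r<1,\\[2pt]
6\xi>-\bar p^{\,2},&\quad r=1,\\[2pt]
\xi\text{ is arbitrary},&\quad r>1 .
\end{array}
\end{equation}
In these cases $w$ is finite, because $0\le w\le\Gamma_0L$.

For accelerating universes the whole excluded region therefore disappears. This includes minimal coupling, for which $\alpha=(3r-1)/2>1$. The reason is that $\kappa^2\propto t^{-2r}$ dominates $V\propto t^{-2}$ at early times, however small $p$ is.

For $r<1$ and $\alpha\ge1$ the divergence persists at every momentum. To see this, note that the interval of conformal time is now finite. The term $N$ is the quadratic form of the kernel $\sin p(\eta-\eta')/[\pi(\eta-\eta')]$ on that interval. This operator is compact and bounded by one. Its largest eigenvalue is strictly below one, since a nonzero function of compact support cannot be band limited \cite{SP}. Hence $w\ge c\,\Gamma_0L$ with $c>0$ independent of $t_i$, and $w$ diverges with $L$ as $t_i\to0$. The argument applies to any normalized mode, so a different choice of vacuum does not help.

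\subsection{The sign of the correction term}
Mapping $x>1$ to $x<1$ in Eq.~\eqref{univ} gives
\begin{equation}
\pi\Delta_\infty=\ln2+\int_0^1\frac{1-x}{x(1+x)}\,\frac{x^g}{1+x^g}\,dx .
\end{equation}
The right-hand side decreases with $g$, and it equals one at $g=1$. Since $g>1$,
\begin{equation}\label{range}
\frac{\ln2}{\pi}\le\Delta_\infty(r)<\frac1\pi .
\end{equation}

At rest, Eq.~\eqref{rest} is negative for $1/2<\alpha<1$. It vanishes on the curve $\xi=(n-4)/[8(n-2)]$, where Ref.~\cite{LV} found exactly Minkowskian decay. By Eq.~\eqref{range}, neither property survives at large momentum: the late-time probability then falls below the time-dilated value $\Gamma_0\tau$ for every allowed $r$ and $\xi$. A minimally coupled particle in a matter dominated universe, for instance, has $\Delta(0)=0$, but its delay tends to the positive value in Eq.~\eqref{values}.

For linear expansion the change of sign can be located exactly. Equation \eqref{lin} has the sign of $\cos\pi\alpha_p$, so within the domain \eqref{domain} the decay is enhanced if and only if
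\begin{equation}
\bar p^{\,2}<\tfrac34-6\xi .
\end{equation}

There is also a criterion at finite times, valid for any scale factor satisfying Eq.~\eqref{hyp}. If the function $\vartheta$ of Eq.~\eqref{theta} is nonincreasing after $t_i$, Eq.~\eqref{sonin} gives $L\le\tau$ and hence $w\le\Gamma_0\tau$ at all times. At rest, $\vartheta=V/m^2$ and $N=0$. Then $w\le\Gamma_0(t-t_i)$ if $V$ is nonincreasing, and $w\ge\Gamma_0(t-t_i)$ if $V$ is nondecreasing. For a power law this reproduces the threshold $\alpha=1/2$.

\section{Discussion}\label{sec:disc}
Statement (iii) provides the comparison with the Wigner-Weisskopf method proposed in Ref.~\cite{LV}. In the Markov approximation of that method, the survival probability is the exponential of minus the first-order transition probability, Eqs.~(V.12) and (V.13) of Ref.~\cite{Herring}. For our model, with exact modes inserted, that transition probability is $2w_a$. The decay exponent is thus
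\begin{equation}
2w_a=\frac{\lambda^2}{8\pi m}\Big[\tau-\frac{\Delta_a(p)}m+o(1)\Big].
\end{equation}
Once the combinatorial factor is matched, the two methods have the same secular term under Eq.~\eqref{hyp}, and they differ by a constant. The secular term is the time-dilated law of Ref.~\cite{Herring}, obtained here without assuming that the mode is adiabatic throughout the interaction. The term $1/(2\pi)$ in Eq.~\eqref{univa} comes from the sharp final time, and it is absent from the added-up probability.

The delay at large momentum is not caused by a failure of the adiabatic approximation to the mode. At $t\sim t_*$ the ratio $H/E$ is of order $(mt_*)^{-2}$ and tends to zero. The formation time of the massless pair is, however, $(E-\kappa)^{-1}\simeq2E/m^2$, which is comparable to the Hubble time at $t_*$. The constant $\Delta_\infty$ records how the universe expands while the pair forms. This explains why it depends on $r$ but not on $\xi$. Although the delay is only of order $1/m$ in proper time, it corresponds to a cosmic time of order $t_*$, which grows without bound with $p$.

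The de Sitter formula gives a further check. There $H\tau=\ell+\ln(m/H)+o(1)$ at late times. For $\mu\gg1$ we have $\re\Psi(i\mu)\simeq\ln\mu$ and $\im\Psi'(\tfrac12+i\mu)\simeq-1/\mu$, so Eq.~\eqref{dS} reduces to $\Gamma_0[\tau-1/(\pi m)]$. This matches the limit $r\to\infty$ of Eq.~\eqref{univ}.

\section{Conclusions and outlook}\label{sec:conc}
We have extended the added-up decay probability to arbitrary momentum and to expansion histories that only approach a power law. At late times it is the Minkowskian rate multiplied by the proper time minus a delay. The delay depends on the gravitational coupling at rest, but at large momentum it approaches the positive universal value \eqref{univ}. Nonzero momentum also makes the probability finite in all accelerating power-law universes and allows de Sitter space to be treated.

Some limitations remain. The calculation is of first order in $\lambda$, with sharp switching and conformally coupled decay products, and phantom expansion is not covered. At intermediate momenta we have explicit expressions for $\Delta(p)$ only for $r=1/2$ and $r=1$. In both cases $\Delta(p)>0$ for all $p>0$ whenever $\alpha^2\le1/4$, but we have not proved this for general $r$. Equation \eqref{wband} could be adapted to the fermionic channel of Ref.~\cite{LMV}, where the switching needs more care, and the momentum dependence could be included in reheating calculations such as Ref.~\cite{LKV}.

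\appendix
\section{Estimates for the general expansion}\label{app:est}
We set $m=1$. The constants $C$ may depend on $a$, $\xi$ and $t_1$, but not on $p$, $t$ or the parameters $\sigma$ and $\Lambda$ below. Call a positive function $F$ regular if $|d^jF/dt^j|\le Ct^{-j}F$ for $j\le3$ and $t\ge t_1$. Products, powers and positive linear combinations of regular functions are regular. By Eq.~\eqref{hyp}, so are $a$, $E$ and $E+\kappa$.

\subsection{The mode}
We use the Liouville-Green transformation \cite{Olver}. With $s=\int E\,dt$ and $u=(2E)^{-1/2}Z(s)$, Eq.~\eqref{mode} becomes
\begin{equation}\label{theta}
Z''+(1+\vartheta)Z=0,\quad\vartheta=\frac V{E^2}+E^{-3/2}\frac{d^2E^{-1/2}}{dt^2}.
\end{equation}
Regularity gives $|\vartheta|\le C/(Et)^2$ and $|\dot\vartheta|\le C/(E^2t^3)$. The out mode solves $Z=e^{-is}+\int_s^\infty\sin(s-s')\vartheta Z\,ds'$. Iterating this equation shows that both $|Z-e^{-is}|$ and $|Z'+ie^{-is}|$ are at most $e^{\mathcal V}-1$, where
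\begin{equation}\label{V}
\mathcal V(t)=\int_s^\infty|\vartheta|\,ds'\le C\int_t^\infty\frac{dt'}{Et'^2}.
\end{equation}
Thus $Z$ is bounded and $|Z-e^{-is}|\le C/t$ for $t\ge t_1$.

A sharper bound on $|Z|$ follows from the classical energy argument for oscillating solutions \cite{Hartman}. Fix $s_0$, rotate the phase so that $Z(s_0)>0$, and let $Y=\im Z$. Then $Y(s_0)=0$, and the Wronskian gives $|Y'(s_0)|=1/|Z(s_0)|$. The quantity $Y'^2+(1+\vartheta)Y^2$ has derivative $\vartheta'Y^2$ and tends to one. Hence
\begin{equation}\label{sonin}
1-\frac1{|Z(s_0)|^2}=\int_{s_0}^\infty\vartheta'\,Y^2ds ,
\end{equation}
which implies $\big||Z|^2-1\big|\le C/t^2$.

Let $u_0=(2E)^{-1/2}e^{-is}$ for $t>t_1$, and $u_0=0$ otherwise. The two bounds give
\begin{equation}\label{eps}
\int_{t_1}^\infty\!\Big(\Big|2|u|^2-\frac1E\Big|+|u-u_0|^2\Big)dt\le C\int_{t_1}^\infty\!\frac{dt}{Et^2}.
\end{equation}
The right-hand side is finite, and it tends to zero as $p\to\infty$ by dominated convergence.

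\subsection{The initial singularity}\label{app:sing}
Let $a\propto t^r$, so that the bounds on $\vartheta$ and Eq.~\eqref{V} hold for all $t>0$. We prove Eq.~\eqref{domain}, and we show that in the allowed cases
\begin{equation}\label{early}
\int_0^{t_1}|u|^2dt\to0,\qquad p\to\infty .
\end{equation}

If $r>1$ and $p>0$, then $\mathcal V(0)$ is finite and $u$ is bounded near $t=0$. If $r=1$, the Bessel mode of Sec.~\ref{sec:lin} is square integrable exactly when $\alpha_p^2<1$. In both cases $\mathcal V\le C+(C/p)\ln(t_1/t)$ for $t<t_1$. Therefore $|u|^2\le(C/p)(t_1/t)^{C/p}$, which gives Eq.~\eqref{early}.

If $r<1$, put $u=\sqrt t\,U$ and use $x=\ln t$ as the variable. Then
\begin{equation}\label{U}
U_{xx}=\big[\alpha^2-t^2(1+\kappa^2)\big]U .
\end{equation}
The second term in the bracket decays exponentially as $x\to-\infty$. By variation of constants there is a basis of solutions asymptotic to $t^{\pm\alpha}$, or to $1$ and $\ln t$ if $\alpha=0$. Since $\re u$ and $\im u$ are linearly independent, $u$ contains the dominant solution. It is thus square integrable exactly when $\alpha^2<1$.

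For large $p$, define $t_0<t_1$ by $\kappa(t_0)t_0=1$, so that $t_0\to0$ as $p\to\infty$. Equation \eqref{V} gives $\mathcal V(t_0)\le C$. Consequently $|u|^2\le C/\kappa(t_1)$ on $(t_0,t_1)$, and $|U|+|U_x|\le C$ at $t_0$. For $t<t_0$ the perturbation in Eq.~\eqref{U} is $t^2+(t/t_0)^{2-2r}$, whose integral over $x$ is bounded uniformly in $p$. Gronwall's inequality gives $|U|\le C(t_0/t)^{\gamma}$ for a fixed $\gamma$ with $\re\alpha<\gamma<1$. Hence $\int_0^{t_0}|u|^2dt\le Ct_0^2$, and Eq.~\eqref{early} follows.

The proper time elapsed before $t_1$ also vanishes as $p\to\infty$. Equations \eqref{eps} and \eqref{early} therefore show, for either choice of $t_i$, that $\tau-L$ has a finite late-time limit and that $u-u_0$ is square integrable. Both the limit and the norm of $u-u_0$ vanish as $p\to\infty$.

\subsection{The late-time limit}
Put $F_t(\sigma)=\hat f(p-\sigma)$, and let $\|\cdot\|$ be the norm of $L^2((0,\infty),d\sigma/\pi)$. By Eqs.~\eqref{wband} and \eqref{LN},
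\begin{equation}\label{NF}
N=\frac1\pi\int_0^{2p}|F_t|^2d\sigma,\qquad w_a=\Gamma_0\big(L-\|F_t\|^2\big).
\end{equation}
Choose a smooth step function $0\le\Theta\le1$ that vanishes below 1 and equals one above 2. For $t_2\ge t_1$, write $\theta=\Theta(t/t_2)$ and
\begin{equation}\label{split}
u=(u-u_0)+(1-\theta)u_0+\theta u_0 .
\end{equation}
The first two pieces are square integrable, so their contributions to $F_t$ converge in norm as $t\to\infty$. The third contributes $\int^tB_0e^{-i\Phi}dt'$, where
\begin{equation}
B_0=\frac{\theta}{\sqrt{2Ea}},\qquad\dot\Phi=\frac1{E+\kappa}+\frac\sigma a .
\end{equation}
The function $\dot\Phi$ is regular uniformly in $\sigma\ge0$. Defining $B_{j+1}=-i\,d(B_j/\dot\Phi)/dt$, we have $|B_j|\le C(Ea)^{-1/2}(t\dot\Phi)^{-j}$ for $j\le2$. Two integrations by parts give
\begin{equation}\label{parts}
\int^t\!B_0e^{-i\Phi}dt'=\frac{i(B_0+B_1)}{\dot\Phi}e^{-i\Phi}+\int_{t_2}^t\!B_2e^{-i\Phi}dt'.
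\end{equation}
From $\int_0^\infty\dot\Phi^{-2j}d\sigma=a(E+\kappa)^{2j-1}/(2j-1)$ we obtain, for $t>2t_2$ in the first relation,
\begin{equation}
\Big\|\frac{B_0}{\dot\Phi}\Big\|^2=\frac{E+\kappa}{2\pi E},\quad\Big\|\frac{B_1}{\dot\Phi}\Big\|\le\frac{CE}t,\quad\|B_2\|\le\frac{CE}{t^2}.
\end{equation}
Since $E$ is nonincreasing, the last integral in Eq.~\eqref{parts} converges in norm, and
\begin{equation}\label{tail}
\Big\|\int_{t_2}^\infty B_2e^{-i\Phi}dt\Big\|\le\frac{CE(t_2)}{t_2}.
\end{equation}

It follows that $F_t=F_\infty+b_t+o(1)$ in norm, where $b_t=iB_0e^{-i\Phi}/\dot\Phi$ and $F_\infty$ is independent of $t$. As $t\to\infty$, $\|b_t\|^2\to1/(2\pi)$, while $|b_t|\le(E+\kappa)/\sqrt{2Ea}\to0$ uniformly in $\sigma$. Thus $b_t$ tends to zero weakly, and in norm on bounded intervals. Equation \eqref{NF} now gives statement (i), with
\begin{align}
\Delta&=\lim_{t\to\infty}(\tau-L)+\frac1\pi\int_0^{2p}|F_\infty|^2d\sigma,\nonumber\\
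\Delta_a&=\lim_{t\to\infty}(\tau-L)+\|F_\infty\|^2+\frac1{2\pi}.\label{DD}
\end{align}
This also proves the inequality in (iii).

\subsection{The large-momentum limit}
As $p\to\infty$, the time $t_*$ defined by Eq.~\eqref{tstar} tends to infinity. Take $t_2=\Lambda t_*$ with $\Lambda\ge1$ fixed. By Plancherel's theorem, the contribution to $F_\infty$ of the first piece in Eq.~\eqref{split} tends to zero in norm. By Eq.~\eqref{tail}, that of the third has norm at most $C/\Lambda$.

For the second piece let $a_*=a(t_*)$, and rescale
\[
t=t_*y,\quad \eta=\eta(t_*)+\frac{t_*}{a_*}\zeta,\quad \sigma=\frac{a_*}{t_*}\sigma' .
\]
The interval $0<\sigma<2p$ becomes $0<\sigma'<2t_*^2$, which exhausts the half-line. Equation \eqref{hyp} implies $a/a_*\to y^r$ uniformly on compact subsets of $y>0$. On such sets $\zeta(y)$ and its derivative converge to the function in Eq.~\eqref{Sz} and its derivative. Moreover,
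\[
\frac{|u_0|^2dt}{dy}=\frac{t_*}{2E}\to\frac{dS}{dy},\qquad\frac{(E-\kappa)\,dt}{dy}\to\frac{dS}{dy}.
\]
The region $y<\delta\le1$ carries squared norm at most $\delta/2$, because $t_*/E\le a/a_*\le1$ there. After removal of a constant phase, the function $(t_*/a_*)^{1/2}\sqrt a\,(1-\theta)u_0e^{ip\eta}$ therefore converges in $L^2(d\zeta)$ to
\[
h^\Lambda=[1-\Theta(y/\Lambda)]\,h_0 ,
\]
where $h_0$ is $h_\varepsilon$ at $\varepsilon=0$. The Fourier transforms converge as well. Hence, as $p\to\infty$, all limit points of $\|F_\infty\|$ and of its restriction to $(0,2p)$ lie within $C/\Lambda$ of $\|\hat h^\Lambda\|$.

It remains to remove $\Lambda$. The transform of $\Theta(y/\Lambda)h_\varepsilon$ is
\[
\frac1{\sqrt2}\int\Theta(y/\Lambda)\,e^{-\varepsilon S}e^{-i(S+\sigma\zeta)}dy .
\]
The $j$th derivative of the amplitude is bounded by $Cy^{-j}$ uniformly in $\varepsilon$, and the derivative of the phase is $y^r/2+\sigma y^{-r}$. Two integrations by parts, as in Eq.~\eqref{parts}, bound the norm by $C\int_\Lambda^\infty y^{-2-r}dy\le C/\Lambda$. Since $[1-\Theta(y/\Lambda)]h_\varepsilon\to h^\Lambda$ in $L^2$, the limit of $\|\hat h_\varepsilon\|$, whose existence is shown in Sec.~\ref{sec:gen}, also lies within $C/\Lambda$ of $\|\hat h^\Lambda\|$. Letting $\Lambda\to\infty$ and using Eq.~\eqref{DD} proves Eqs.~\eqref{red} and \eqref{univa}.

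\section{Evaluation of the Bessel integrals}
Let $Q=K_\nu(-ix)$, with $\nu$ real or imaginary and $|\re\nu|<1$. It satisfies $(x\partial_x)^2Q=(\nu^2-x^2)Q$. Write $\ell=\ln(2/x)$. For small $x$ and $\nu\ne0$, $Q=A_++A_-$ and $\bar Q=A'_++A'_-$, where up to relative corrections $O(x^2)$
\[
A_\pm=\tfrac12\Gamma(\pm\nu)e^{\pm\nu(\ell+i\pi/2)},\quad A'_\pm=e^{\mp i\pi\nu}A_\pm .
\]
The cross products are
\[
A_\pm A'_\mp=-\frac{\pi e^{\pm i\pi\nu}}{4\nu\sin\pi\nu}.
\]

By the differential equation, $x|Q|^2$ is the derivative of $\frac12[x^2|\partial_xQ|^2+(x^2-\nu^2)|Q|^2]$. This expression equals $\pi x/2+O(1/x)$ for large $x$. As $x\to0$ it tends to $-\nu^2(A_+A'_-+A_-A'_+)=\frac\pi2\nu\cot\pi\nu$. Therefore
\begin{equation}\label{lommel}
\frac2\pi\int_0^Tx|K_\nu(ix)|^2dx=T-\nu\cot\pi\nu+O(1/T),
\end{equation}
and the case $\nu=0$ follows by continuity.

For de Sitter space we need $I=\int_z^\infty|Q|^2dx/x$ at $\nu=i\mu$. Differentiating the differential equation with respect to $\nu$ gives
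\[
2\nu I=\big[\bar Q\,\partial_\ell\partial_\nu Q-\partial_\nu Q\,\partial_\ell\bar Q\big]_{x=z}.
\]
There is no contribution from infinity, because $\partial_\nu Q=O(x^{-3/2})$. We have $\partial_\nu A_\pm=\pm c_\pm A_\pm$ with $c_\pm=\Psi(\pm\nu)+\ell+i\pi/2$. Up to $O(z^2\ell)$,
\begin{align*}
2\nu I={}&A_+A'_+-A_-A'_-+A_+A'_--A_-A'_+\\
&+2\nu\,(c_+A_+A'_-+c_-A_-A'_+).
\end{align*}
The identities $c_+-c_-=-1/\nu-\pi\cot\pi\nu$ and $|\Gamma(i\mu)|^2=\pi/(\mu\sinh\pi\mu)$ reduce this to
\begin{align}
I=\frac\pi{2\mu}\Big\{&\coth\pi\mu\,\big[\ell+\re\Psi(i\mu)\big]\nonumber\\
&+\frac{\sin\big(2\mu\ell+2\arg\Gamma(i\mu)\big)}{2\mu\sinh\pi\mu}\Big\}+O(z^2\ell).\label{dSloc}
\end{align}

\end{document}
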